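\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tail}{\bar\mu}
\newcommand{\Ko}{K^{\rm odd}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Alternating signs in the power law P\'olya's urn\\ and negatively correlated\\ fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
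\maketitle

\begin{abstract}
Join each integer $z$ to $z-k_z$, where the $k_z$ are independent samples of a law $\mu$ on the positive integers whose tail is regularly varying of index $-\alpha$, with $0<\alpha<1/2$. Hammond and Sheffield proposed that signs which alternate along each component of this forest should be the increments of a walk that scales to fractional Brownian motion with Hurst parameter below $1/2$. We prove this, for almost every forest, under a standard local bound on $\mu$. The Hurst parameter is $(1-2\alpha)/(2-2\alpha)$, which differs from the value $1/2-\alpha$ suggested by the two-point function. We also find the asymptotic number of components that meet a long interval, and the distribution of their sizes, by deriving a singular fractional Riccati equation for the density of ancestral lines. The local bound cannot be dropped: for laws of sparse support the walk grows with exponent $1/2-\alpha$, and for some laws with regularly varying tail it scales to no fractional Brownian motion.
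\end{abstract}

\section{Introduction}

Fractional Brownian motion with Hurst parameter $H\in(0,1)$ is the continuous centred Gaussian process $B^H:\R\to\R$ with $B^H_0=0$ and
$$
\E\,|B^H_t-B^H_s|^2=|t-s|^{2H}.
$$
Its increments reinforce one another when $H>1/2$ and tend to cancel when $H<1/2$. For the first of these ranges, Hammond and Sheffield \cite{hs} found a discrete counterpart in which every step of a walk on $\Z$ copies a randomly chosen earlier step. The first open problem in their paper asks whether the same genealogy also produces the second range, and proposes a rule by which it might do so. In this paper we solve that problem.

The model is as follows. Let $\mu$ be a law on $\N=\{1,2,\ldots\}$, and let $\{k_z:z\in\Z\}$ be independent samples of it. We always assume that the support of $\mu$ has greatest common divisor one. The {\bf parent} of $z$ is $z-k_z$, and $G_\mu$ is the forest on $\Z$ in which every vertex is joined to its parent. The {\bf ancestral line} $A_z$ consists of $z$, its parent, its parent's parent, and so on. The set of {\bf descendants} of $z$ is $D_z=\{y:z\in A_y\}$; it contains $z$. We write
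$$
\mu(j)=\mu\{j\},\qquad \tail(x)=\mu\big((x,\infty)\big),\qquad q_j=\Pro(0\in A_j),\qquad Q=\sum_{j\ge0}q_j^2 .
$$
Thus $q$ is the renewal sequence of $\mu$, with $q_0=1$ and $q_j=0$ for $j<0$.

\begin{definition}
We write $\mu\in\G_\alpha$ if $\tail$ is regularly varying of index $-\alpha$. We call such a law {\bf locally regular} if
\begin{equation}\label{doney}
\sup_{j\ge1}\ \frac{j\,\mu(j)}{\tail(j)}<\infty .
\end{equation}
\end{definition}

Condition (\ref{doney}) is Doney's condition for the strong renewal theorem \cite{doney}. It holds whenever $\mu\in\G_\alpha$ has eventually monotone masses, and in particular for the pure power law $\mu\{j,j+1,\ldots\}=j^{-\alpha}$.

Throughout, $0<\alpha<1/2$. For $\mu\in\G_\alpha$, the forest then has infinitely many components, and giving each component a single fair random sign yields the increments of a walk that scales to $B^{1/2+\alpha}$; see \cite{hs}, and \cite{iw} for the completion of the tightness argument. The rule proposed in \cite{hs} for the negatively correlated case is the following.

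\begin{definition}
List the vertices of each component of $G_\mu$ in increasing order, and label them alternately by $+1$ and $-1$. Choose between the two such labellings by a fair coin, independently for different components. Let $X_z$ be the label of $z$. The {\bf alternating walk} is given by $S_0=0$ and $S_z-S_{z-1}=X_z$, and is extended to $\R$ by linear interpolation.
\end{definition}

For a finite set $I\subset\Z$, let $K(I)$ be the number of components that meet $I$, and let $\Ko(I)$ be the number that meet it in an odd number of points. Put $K_n=K(\{1,\ldots,n\})$. When $I$ is an interval, a component contributes $\pm1$ or $0$ to $\sum_{z\in I}X_z$, according to the parity of its intersection with $I$. Hence, given $G_\mu$,
\begin{equation}\label{signs}
S_j-S_i\ \text{ is a sum of $\Ko(\{i+1,\ldots,j\})$ independent fair signs.}
\end{equation}
The problem is therefore one of counting components. Its scales are
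\begin{equation}\label{scales}
\beta=\frac{1-2\alpha}{1-\alpha},\qquad T_n=\min\{t\in\N:\ t\,\tail(t)\ge n\},\qquad b_n=\frac{n^2}{T_n}.
\end{equation}
The sequences $T_n$ and $b_n$ are regularly varying, of indices $1/(1-\alpha)$ and $\beta$. For the pure power law, $b_n\sim n^\beta$. Our first result needs no local hypothesis.

\begin{prop}\label{propbounds}
Let $\mu\in\G_\alpha$. There are constants $c,C\in(0,\infty)$ such that, for all large $n$,
$$
c\,n\,\tail(n)^2\le \E K_n\le C\,b_n\qquad\text{and}\qquad c\,\E K_n\le\Var S_n\le \E K_n .
$$
\end{prop}

The two bounds on $\E K_n$ have different exponents, $1-2\alpha$ and $\beta$, and we will see that each exponent is attained. The constant in our main result is specified by an integral equation.

\begin{prop}\label{propriccati}
There is exactly one pair $(v,\kappa)$, up to changes of $v$ on a null set, in which $\kappa\ge0$, the function $v:(0,\infty)\to[0,\infty)$ is measurable, locally bounded and integrable on $(0,1)$, and
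\begin{equation}\label{riccati}
u^{-\alpha}+\int_0^u (u-w)^{-\alpha}v(w)\,dw=\kappa+\int_u^\infty v(w)^2\,dw\qquad\text{for all }u>0 .
\end{equation}
The number $\kappa=\kappa_\alpha$ is strictly positive.
\end{prop}

The set $D_0$ is almost surely finite (see \cite{bdlo}, or Lemma \ref{lemfinite} below). We set
$$
f(z)=\E\, z^{|D_0|},\qquad \theta=\Pro\big(|D_0|\text{ is odd}\big),
$$
and note that $\theta\ge\Pro(|D_0|=1)=\prod_j(1-\mu(j))>0$. We can now state the main theorem.

\begin{theorem}\label{thm}
Let $\alpha\in(0,1/2)$, and let $\mu\in\G_\alpha$ be locally regular. Set
$$
H=\frac\beta2=\frac{1-2\alpha}{2-2\alpha},\qquad \sigma^2=\kappa_\alpha\,Q^{1-\beta}\,\theta^{\beta}.
$$
Then $\Var S_n\sim\sigma^2b_n$. For almost every realization of $G_\mu$, the conditional law of the process
$$
t\mapsto \frac{S_{nt}}{\sigma\sqrt{b_n}}
$$
converges weakly to the law of $B^H$, in the topology of locally uniform convergence on $\R$. In particular, the unconditional law converges to the same limit.
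\end{theorem}

The two exponents are related by $(1-\alpha)(1-H)=1/2$, so every $H\in(0,1/2)$ arises. Together with \cite{hs}, this shows that the forests $G_\mu$ give rise to every fractional Brownian motion with $H\neq 1/2$.

Behind Theorem \ref{thm} lies a description of the partition itself. Let $K_{n,j}$ be the number of components that have exactly $j$ points in $\{1,\ldots,n\}$.

\begin{theorem}\label{thmcount}
Under the hypotheses of Theorem \ref{thm}, almost surely,
$$
\frac{K_n}{b_n}\to\kappa_\alpha(2Q)^{1-\beta}\qquad\text{and}\qquad\sum_{j\ge1}\Big|\frac{K_{n,j}}{K_n}-\nu_j\Big|\to0,
$$
where $\nu$ is the probability law on $\N$ with $\sum_j\nu_jz^j=1-(1-f(z))^\beta$.
\end{theorem}

The theorem of \cite{hs} holds for all $\mu\in\G_\alpha$. For the alternating walk, the corresponding statement is false.

\begin{theorem}\label{thmsparse}
Let $\alpha\in(0,1/2)$.
\begin{enumerate}
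\item There are laws $\mu\in\G_\alpha$ whose support has $t^{o(1)}$ points in $[1,t]$. For every such law, $\Var S_n=n^{1-2\alpha+o(1)}$.
\item There is a law $\mu$ with $\tail(n)\sim n^{-\alpha}$ for which
$$
\liminf_{n\to\infty}\frac{\log\Var S_n}{\log n}=1-2\alpha,\qquad\limsup_{n\to\infty}\frac{\log\Var S_n}{\log n}=\beta .
$$
For this law, there are no constants $c_n>0$ such that $t\mapsto S_{nt}/c_n$ converges in finite dimensional distributions to a fractional Brownian motion.
\end{enumerate}
\end{theorem}

\subsection{Discussion regarding Theorem \ref{thm}}

We first explain the exponent heuristically. Two points at distance $n$ lie in the same component with probability about $n^{2\alpha-1}$. The component of a given point of $\{1,\ldots,n\}$ thus has about $n^{2\alpha}$ points in that interval, which suggests $K_n\approx n^{1-2\alpha}$ and $H=1/2-\alpha$. This reasoning samples components with a bias by size. By Theorem \ref{thmcount}, most components that meet the interval do so in a bounded number of points.

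These small pieces are created by very long edges. Of the $n$ edges that start in the interval, about $nt^{-\alpha}$ have length of order $t\gg n$. If their endpoints are well spread out, two of the resulting lines merge with probability about $t^{2\alpha-1}$. A given line thus has a fair chance to avoid all the others once $nt^{-\alpha}\cdot t^{2\alpha-1}\le1$, that is, once $t\ge n^{1/(1-\alpha)}$. This is the scale $T_n$, and it gives $K_n\approx nT_n^{-\alpha}=n^\beta$. If instead the support of $\mu$ is sparse, the long edges land in a few translates of the original interval. There the lines are crowded, and most of them merge. This is the mechanism behind Theorem \ref{thmsparse}.

At depth $uT_n$ in the past, a site is an ancestor of the interval with probability of order $T_n^{-\alpha}$, and after a change of units the profile of this probability is the function $v$ in (\ref{riccati}). The left side of that equation counts the lines that pass over depth $uT_n$. The term $u^{-\alpha}$ comes from the interval itself, which on this scale is a point mass. The right side counts the same lines by their fate: they survive for ever, or they are lost in a later merger. Differentiating in $u$ gives a fractional Riccati equation with a singular source at the origin.

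A long edge carries with it all the descendants of the vertex at which it starts. This accounts for the function $f$. Indeed, $\nu$ is the law of a sum of independent copies of $|D_0|$, where the number of terms has the Sibuya law with generating function $1-(1-z)^\beta$.

\subsection{Further comments}

The closest earlier work is that of Durieu and Wang \cite{dw1,dw2}. They applied the alternating rule to a different partition, the exchangeable one generated by Karlin's infinite urn scheme \cite{karlin}, and obtained $B^H$ for each $H<1/2$. In \cite{dw1} they record that the proposal of \cite{hs} remained unresolved. In Karlin's scheme the block counts become sums of independent variables after Poissonization, and the block sizes follow the Sibuya law. Our last step, from block counts to the invariance principle, follows the pattern of \cite{dw2,ghp}. The main work here is to obtain the counts for $G_\mu$.

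The forest has been studied from several other directions. Igelbrink and Wakolbinger \cite{iw} estimated the coalescence probabilities of two, three and four lines, and showed that two points at distance $n$, conditioned to be related, have their latest common ancestor at depth of order $n$. The number of components is decided much further back. Broutin, Devroye, Lugosi and Oliveira \cite{bdlo} studied the forest obtained by stopping every line when it enters the non-positive integers. A version of $G_\mu$ is the genealogy of a long-range seed bank \cite{bgks}, and the theorem of \cite{hs} has been extended to random fields \cite{bdw} and to voter models \cite{drogin}.

Several of our tools have precedents. We follow van den Berg and Kesten \cite{bk1,bk2} in deriving a mean field equation for coalescing walks with the help of correlation inequalities, and Bramson and Griffeath \cite{bg} in bounding a density by showing that crowded particles must merge. Those papers treat spatially homogeneous systems. Here we must also show that the scales between $n$ and $T_n$, where coalescence is intense, leave no trace in the limit. Our uniqueness proof adapts the argument of Brezis and V\'eron \cite{bv} for removable singularities. Fractional Riccati equations with regular data arise from limits of Hawkes processes in \cite{er}.

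Hammond and Sheffield also mention a simpler rule, in which each vertex takes the sign opposite to that of its parent. They suspected that it leads only to Brownian motion. This is so, and the proof is short.

\begin{prop}\label{propopp}
Let $\mu\in\G_\alpha$. On each component of $G_\mu$, choose fairly and independently one of the two $\pm1$ labellings $Y$ that satisfy $Y_z=-Y_{z-k_z}$. The linearly interpolated walk with increments $Y_z$, rescaled diffusively, converges in law to a positive multiple of Brownian motion.
\end{prop}

\subsection{Structure of the paper}

Section \ref{secbounds} contains the estimates that hold for every $\mu\in\G_\alpha$, and the proof of Proposition \ref{propbounds}. In Section \ref{secriccati} we prove Proposition \ref{propriccati} and find the mean number of components that meet a random subset of an interval. Varying the density of this subset recovers the component sizes, and hence their parities. This is done in Section \ref{secconv}, where Theorems \ref{thm} and \ref{thmcount} are proved. Section \ref{secother} proves Theorem \ref{thmsparse} and Proposition \ref{propopp}, and Section \ref{secopen} lists some open problems.

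\section{Bounds on the number of components}\label{secbounds}

In this section $\mu\in\G_\alpha$ is arbitrary. The letters $c$ and $C$ denote positive finite constants that may change from line to line and, unless we say otherwise, depend only on $\mu$. Intervals of sites are intervals of integers. We put
$$
a(t)=t\,\tail(t),
$$
which is regularly varying of index $1-\alpha$ and satisfies $a(T_n)\sim n$. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem on sums of regularly varying functions \cite[Section 1.5]{bgt} freely. From \cite[Lemmas 2.2 and 3.1]{hs} we take the facts that $Q<\infty$, that
\begin{equation}\label{renewal}
\frac{c}{\tail(\ell)}\le\sum_{j=0}^{\ell}q_j\le\frac{C}{\tail(\ell)}\qquad(\ell\ge0),
\end{equation}
and that
\begin{equation}\label{pairs}
\sum_{i,j=1}^n\Pro(A_i\cap A_j\ne\emptyset)\le \frac{Cn}{\tail(n)^2}.
\end{equation}

It is convenient to let ancestral lines run to the right. {\em In Sections \ref{secbounds} and \ref{secriccati}, and in the proof of Theorem \ref{thmsparse}, we reflect $\Z$, so that the parent of $x$ is $\hat x=x+k_x$.} This does not affect the law of $|D_0|$, or that of the component sizes in an interval of given length.

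Fix $n\in\N$ and $p\in(0,1]$. Let $\Xi$ be the random subset of $(-n,0]$ that contains each site with probability $p$, independently of the other sites and of the forest. Call a site {\bf occupied} if it lies on the ancestral line of a point of $\Xi$. Let
$$
N_x=\one\{x\in\Xi\}+\#\{\text{occupied }y:\ \hat y=x\},
$$
so that $x$ is occupied exactly when $N_x\ge1$. We regard $(N_x-1)_+$ as the number of mergers at $x$, and set
$$
\rho(x)=\Pro(N_x\ge1),\qquad r(x)=\E(N_x-1)_+ .
$$
Whether $y$ is occupied is independent of $k_y$. Therefore
\begin{equation}\label{balance}
\rho(x)+r(x)=\E N_x=\sum_{y<x}\rho(y)\mu(x-y)\qquad(x\ge1).
\end{equation}
For an integer $t\ge0$, let $\cP_t$ be the set of occupied $y$ with $y\le t<\hat y$, and let $F(t)=\E|\cP_t|$. We have $|\cP_{t-1}|-|\cP_t|=(N_t-1)_+$ for $t\geq1$, and $|\cP_t|=K(\Xi)$ for all large $t$. Hence
\begin{equation}\label{flux}
F(t)=\sum_{y\le t}\rho(y)\tail(t-y)=\E K(\Xi)+\sum_{x>t}r(x)\qquad(t\ge0).
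\end{equation}
In particular, $F$ is non-increasing. Equation (\ref{riccati}) will be the scaling limit of (\ref{flux}).

\begin{lemma}\label{lembkr}
For $t\ge0$ and distinct sites $y_1,\ldots,y_j\le t$,
\begin{equation}\label{bkr}
\Pro(y_1,\ldots,y_j\in\cP_t)\le\prod_{i=1}^j\Pro(y_i\in\cP_t).
\end{equation}
Consequently, $\Var K(\Xi)\le\E K(\Xi)$ and $\E\,2^{K(\Xi)}\le e^{\E K(\Xi)}$. Moreover, $r(x)\le\frac12(\E N_x)^2$ for $x\ge1$.
\end{lemma}

\noindent{\bf Proof.} Reimer's inequality \cite{reimer,bf} states that, on a finite product of finite probability spaces, the probability that two events are certified by disjoint sets of coordinates is at most the product of their probabilities. Take as coordinates the pairs $(\one\{x\in\Xi\},\min\{\hat x,t+1\})$ for $-n<x\le t$. The event $y\in\cP_t$ is certified by the coordinates on a segment of ancestral line that runs from a point of $\Xi$ to $y$. Such segments are disjoint for distinct $y\in\cP_t$, because two lines that meet in $(-\infty,t]$ have the same last site there. Induction on $j$ gives (\ref{bkr}).

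Summing (\ref{bkr}) and letting $t\to\infty$, we find that $\E\binom{K(\Xi)}{j}\le(\E K(\Xi))^j/j!$ for all $j$. This gives both bounds on $K(\Xi)$. Finally, given $\cP_{x-1}$, the parents of its elements are independent, each being conditioned only to exceed $x-1$. So (\ref{bkr}) gives $r(x)\le\E\binom{N_x}{2}\le\frac12(\E N_x)^2$. $\Box$

\medskip

The next lemma is an averaged inequality in the opposite direction: a high density of occupied sites forces many mergers.

\begin{lemma}\label{lemforce}
For all $t\in\Z$ and $b\in\N$,
$$
\sum_{t<x\le t+b}\rho(x)\le C\Big(b\sum_{t<x\le t+3b}r(x)\Big)^{1/2}+C\,a(b).
$$
\end{lemma}

\noindent{\bf Proof.} Let $\ell\in\N$, $J=(t,t+\ell]$, $J'=(t,t+2\ell]$ and $\tau=\tail(\ell)$. We first show that
\begin{equation}\label{linear}
\sum_{x\in J}\rho(x)\le\frac C\tau\sum_{x\in J'}r(x)+C\ell\tau .
\end{equation}
Condition on $\Xi$ and on $\{k_y:y\le t\}$, and write $\E'$ for the conditional expectation. List, with multiplicity, the points of $\Xi\cap J$ and the parents in $J$ of the occupied sites $y\le t$, as $z_1,\ldots,z_M$. Every occupied site of $J$ lies on one of the lines $A_{z_i}$. By (\ref{renewal}),
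\begin{equation}\label{entering}
\sum_{x\in J}\rho(x)\le C\,\E M/\tau .
\end{equation}

We construct these lines from independent renewal sets $R_1,\ldots,R_M$, where $R_i$ starts at $z_i$ and has step law $\mu$. The $i$th line follows $R_i$ until it first reaches a site of an earlier line, and then follows that line. Call $i$ {\em absorbed} if this happens at a site of $J'$. Let $M^*$ be the number of absorbed indices, so that $M^*\le\sum_{x\in J'}(N_x-1)_+$. If $R_i$ and $R_j$ intersect in $J'$, with $i\ne j$, then at least one of $i$ and $j$ is absorbed.

We count these intersections with a weight that discounts crowded sites. For a constant $B\ge1$ to be chosen, put
$$
g(x)=\sum_{i=1}^Mq_{x-z_i},\qquad \omega(x)=\frac{\tau}{g(x)}\one\{g(x)\ge B\tau\},
$$
so that $\omega\le1/B$ and $\omega g\le\tau$. Set
$$
V_i(x)=\sum_{j\ne i}\one\{x\in R_j\},\qquad Z_i=\sum_{x\in J'\cap R_i}\omega(x)V_i(x).
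$$
For $x\le x'$, the set $R_i$ contains both $x$ and $x'$ with probability $q_{x-z_i}q_{x'-x}$. It is independent of $V_i$, and
$$
\E'\big(V_i(x)V_i(x')\big)\le\E'V_i(x)\,\big(g(x')+q_{x'-x}\big).
$$
It follows that
$$
\E'Z_i^2\le2\,\E'Z_i\;\max_{x\in J'}\sum_{x'\in J'}\omega(x')\,q_{x'-x}\big(g(x')+q_{x'-x}\big)\le2\,\E'Z_i\Big(\tau\sum_{j\le2\ell}q_j+Q\Big),
$$
which is at most $C\,\E'Z_i$. Since each intersecting pair contains an absorbed index, $\sum_iZ_i\le2\sum_{i\text{ absorbed}}Z_i$. The Cauchy--Schwarz inequality gives $(\E'\sum_iZ_i)^2\le4\,\E'M^*\,\E'\sum_iZ_i^2$, and so
$$
\E'M^*\ge c\,\E'\sum_iZ_i .
$$
By (\ref{renewal}), $\tau\sum_{x\in J'}g(x)\ge c_1M$ for some constant $c_1>0$. Since $\omega g^2\ge\tau g-B\tau^2$,
$$
\E'\sum_iZ_i=\sum_{x\in J'}\omega(x)\Big(g(x)^2-\sum_iq_{x-z_i}^2\Big)\ge c_1M-2B\ell\tau^2-\frac{QM}{B}.
$$
Choose $B=\max\{1,2Q/c_1\}$. Then $M\le C\,\E'M^*+C\ell\tau^2$. Taking expectations and using (\ref{entering}), we obtain (\ref{linear}).

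Now write $\mathcal R=\sum_{t<x\le t+3b}r(x)$. For $\ell\le b$, cover $(t,t+b]$ by $\lceil b/\ell\rceil$ consecutive intervals of length $\ell$, and add the inequalities (\ref{linear}). This gives
$$
\sum_{t<x\le t+b}\rho(x)\le C\big(\mathcal R/\tau+b\tau\big)
$$
for $\tau\in\{\tail(1),\ldots,\tail(b)\}$. The ratios $\tail(\ell-1)/\tail(\ell)$ are bounded, and the inequality is trivial for $\tau\ge1$. It therefore holds, with a larger $C$, for every real $\tau\ge\tail(b)$. Take $\tau=\tail(b)+(\mathcal R/b)^{1/2}$. $\Box$

\medskip

Let $U(t)=n+\sum_{x=1}^t\rho(x)$. This bounds the mean number of occupied sites in $(-\infty,t]$.

\begin{lemma}\label{lemmass}
For all $t\in\N$,
$$
F(t)\le C\,U(t)\,\tail(t)\qquad\text{and}\qquad\sqrt{U(t)}\le\sqrt n+C\sqrt{a(t)} .
$$
\end{lemma}

\noindent{\bf Proof.} Both $F$ and $\tail$ are non-increasing, so (\ref{flux}) gives
$$
tF(t)\le\sum_{s=1}^tF(s)\le U(t)\sum_{j=0}^{t-1}\tail(j)\le C\,U(t)\,a(t).
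$$
This is the first claim. By (\ref{flux}) again, $\sum_{x>t}r(x)\le F(t)$. Lemma \ref{lemforce} with $b=t$ now yields
$$
U(2t)-U(t)\le C\sqrt{a(t)U(t)}+Ca(t),
$$
so that $\sqrt{U(2t)}\le\sqrt{U(t)}+C\sqrt{a(t)}$. We have $U(1)\le n+1$, and $\sum_{j:\,2^j\le t}\sqrt{a(2^j)}\le C\sqrt{a(t)}$ because $a$ is regularly varying of positive index. Iterating along the powers of two proves the second claim. $\Box$

\medskip

It will matter that the coefficient of $\sqrt n$ in this lemma is exactly one: for $t=o(T_n)$, only $o(n)$ sites of $(0,t]$ are occupied on average. We next compare odd components with all components.

\begin{lemma}\label{lemparity}
For every finite interval $I$, we have $\E K(I)\le C+C\,\E\Ko(I)$.
\end{lemma}

\noindent{\bf Proof.} Fix $j$ in the support of $\mu$ so large that $\mu\{1,\ldots,j\}>\max_d\mu(d)$. Let $\cC_i$ denote the component of $i$. For $i\in I$, let $E_i$ be the event that $i=\min(\cC_i\cap I)$. Split it into $E_i^{\rm odd}$ and $E_i^{\rm even}$ according to the parity of $|\cC_i\cap I|$.

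Suppose that $i$ and $i-j$ both lie in $I$. Condition on $\{k_x:x\ge i\}$. This determines $\cC^+=\cC_i\cap[i,\infty)$, and $E_i$ becomes the event that $\hat x\notin\cC^+$ for every $x\in I$ with $x<i$. On $E_i$, the parity is that of $|\cC^+\cap I|$. If we condition on $E_i$ as well, the parents of these sites $x$ remain independent. For $d\geq1$, a site $i-j-d$ of $I$ then has parent $i-j$ with probability at most $\mu(d)/\mu\{1,\ldots,j\}$, because its steps of length at most $j$ are all permitted. So $i-j$ has no child in $I$ with conditional probability at least
$$
c_0=\prod_{d\ge1}\Big(1-\frac{\mu(d)}{\mu\{1,\ldots,j\}}\Big)>0 .
$$
If $E_i^{\rm even}$ occurs and $i-j$ has no child in $I$, then resetting $k_{i-j}$ to the value $j$ adds the single point $i-j$ to $\cC_i\cap I$. The new configuration lies in $E_{i-j}^{\rm odd}$. Thus $\Pro(E_{i-j}^{\rm odd})\ge\mu(j)\,c_0\,\Pro(E_i^{\rm even})$. Summing over $i$ gives
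$$
\E\big(K(I)-\Ko(I)\big)\le j+\frac{\E\Ko(I)}{\mu(j)\,c_0}.\qquad\Box
$$

\noindent{\bf Proof of Proposition \ref{propbounds}.} Take $p=1$. By (\ref{flux}) and Lemma \ref{lemmass},
$$
\E K_n\le F(T_n)\le Cn\,\tail(T_n)\le Cb_n .
$$
Let $\Pi_n$ be the number of ordered pairs in $\{1,\ldots,n\}$ that lie in a common component. The Cauchy--Schwarz inequality gives $n\le\sqrt{K_n\Pi_n}$, and then $n^2\le\E K_n\,\E\Pi_n$. By (\ref{pairs}), $\E K_n\ge cn\tail(n)^2$. In particular, $\E K_n\to\infty$. The bounds on $\Var S_n$ now follow from (\ref{signs}) and Lemma \ref{lemparity}. $\Box$

\medskip

The following fact is proved in \cite{bdlo} for every law of infinite mean. In our setting it is a quick consequence of Proposition \ref{propbounds}.

\begin{lemma}\label{lemfinite}
Almost surely, $D_0$ is finite.
\end{lemma}

\noindent{\bf Proof.} Let $\mathcal I=\{x:|D_x|=\infty\}$ and $\iota=\Pro(0\in\mathcal I)$. A vertex has one child on average, and so has finitely many. Thus a vertex lies in $\mathcal I$ exactly when it has a child in $\mathcal I$. The event $y\in\mathcal I$ is independent of $k_y$, so the mean number of children of $0$ in $\mathcal I$ equals $\iota$. Hence, almost surely, no vertex has two children in $\mathcal I$. It follows that, of two points of $\mathcal I$ in the same component, one is an ancestor of the other. Applying the preceding Cauchy--Schwarz argument to $\mathcal I\cap\{1,\ldots,n\}$, we obtain
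$$
(\iota n)^2\le\E K_n\cdot2n\sum_{j\le n}q_j\le n^{\beta+1+\alpha+o(1)} .
$$
Since $\alpha+\beta<1$, this forces $\iota=0$. $\Box$

\section{The fractional Riccati equation}\label{secriccati}

In this section, $\mu\in\G_\alpha$ is locally regular. We prove Proposition \ref{propriccati} together with the following result.

\begin{prop}\label{propmean}
For each fixed $p\in(0,1]$,
$$
\lim_{n\to\infty}\frac{\E K(\Xi)}{b_n}=\kappa_\alpha(2Q)^{1-\beta}\big(1-f(1-p)\big)^\beta .
$$
\end{prop}

We will use the strong renewal theorem of \cite{doney} (see also \cite[Section 1.4]{cd}): if $\mu\in\G_\alpha$ is aperiodic and satisfies (\ref{doney}), then
\begin{equation}\label{srt}
q_j\sim\frac{\sin\pi\alpha}{\pi}\,\frac1{a(j)}\qquad(j\to\infty).
\end{equation}
We abbreviate $T=T_n$ and $\lambda=n/T$. Note that
$$
\lambda\sim\tail(T)\to0,\qquad b_n=n\lambda=T\lambda^2\to\infty .
$$

We begin with pointwise bounds. For integers $t\geq 0$ and $y\le t<x$, put
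$$
g^t_y(x)=\Pro\big(x\in A_y\,\big|\,\hat y>t\big)=\frac1{\tail(t-y)}\sum_{t<z\le x}\mu(z-y)\,q_{x-z}
$$
and
$$
h_t(x)=\E\sum_{y\in\cP_t}g^t_y(x)=\sum_{y\le t}\rho(y)\,\tail(t-y)\,g_y^t(x).
$$
Thus $h_t(x)$ would be the mean number of lines through $x$ if there were no mergers beyond $t$. Write $s_t(z)=\sum_{y\le t}\rho(y)\mu(z-y)$ for $z>t$. On $(t,\infty)$, (\ref{balance}) is a renewal equation for $\rho$ with source $s_t-r$. Its solution is
\begin{equation}\label{duhamel}
\rho(x)=\sum_{t<z\le x}\big(s_t(z)-r(z)\big)q_{x-z}=h_t(x)-\sum_{t<z\le x}r(z)\,q_{x-z}.
\end{equation}

\begin{lemma}\label{lempoint}
For $y\le t<x$,
\begin{equation}\label{gbound}
g^t_y(x)\le\frac{C}{(x-y)\,\tail(x-t)}\le\frac{C}{a(x-t)} .
\end{equation}
For $t\ge1$,
\begin{equation}\label{tailbound}
0\le F(t)-\E K(\Xi)\le C\,F(\lfloor t/2\rfloor)^2\,\frac{t}{a(t)^2}.
\end{equation}
Moreover, for each $\delta>0$ there is a constant $C_\delta$ such that, for all large $n$,
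\begin{equation}\label{apriori}
\begin{array}{ll}
\rho(x)\le C_\delta\lambda,\quad r(x)\le C_\delta\lambda^2,\quad F(x)\le C_\delta b_n\qquad&\text{if }x\ge\delta T,\\[3pt]
h_t(x)\le C_\delta\lambda&\text{if }t\ge\delta T\text{ and }t<x\le2t .
\end{array}
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We split the sum that defines $g^t_y(x)$. If $z-y\ge(x-y)/2$, then $\mu(z-y)\le C\tail(t-y)/(x-y)$ by (\ref{doney}), and we sum $q_{x-z}$ by (\ref{renewal}). Otherwise $(x-y)/2<x-z<x-t$, so that $q_{x-z}\le C/((x-y)\tail(x-t))$ by (\ref{srt}), and we use $\sum_{z>t}\mu(z-y)=\tail(t-y)$. This proves (\ref{gbound}).

Since $q_0=1$, (\ref{duhamel}) and (\ref{gbound}) give $\rho(x)+r(x)\le h_t(x)\le CF(t)/a(x-t)$. Taking $t=\lfloor x/2\rfloor$ and using Lemma \ref{lembkr}, we get
\begin{equation}\label{rhor}
\rho(x)\le\frac{C\,F(\lfloor x/2\rfloor)}{a(x)},\qquad r(x)\le\frac{C\,F(\lfloor x/2\rfloor)^2}{a(x)^2}\qquad(x\ge1).
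\end{equation}
As $\alpha<1/2$, we have $\sum_{x>t}a(x)^{-2}\le Ct/a(t)^2$. So (\ref{tailbound}) follows from (\ref{flux}).

Lemma \ref{lemmass} shows that $F(\lfloor\delta T/2\rfloor)\le C_\delta b_n$. Also, $a(x)\ge n/C_\delta$ for $x\ge\delta T$. With (\ref{rhor}), these facts give the first line of (\ref{apriori}).

For the second line, the sites $y\le t/2$ contribute at most $CF(t)/a(t)\le C_\delta\lambda$ to $h_t(x)$, by (\ref{gbound}). The other sites have $\rho(y)\le C_{\delta/2}\lambda$, and
$$
\sum_{y\le t}\tail(t-y)\,g_y^t(x)=\sum_{t<z\le x}\tail(z-t-1)\,q_{x-z}=1 .
$$
The last equality is the decomposition of a renewal process according to its last renewal in $[0,x-t-1]$. $\Box$

\medskip

We can now identify the rate of mergers. The factor $Q$ appears because two independent lines that meet have, on average, $Q$ common sites.

\begin{lemma}\label{lemrate}
For fixed $0<u<u'<\infty$,
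$$
\sum_{uT<x\le u'T}\Big(r(x)-\frac{\rho(x)^2}{2Q}\Big)=o(b_n).
$$
\end{lemma}

\noindent{\bf Proof.} Let $\eps=(u'-u)/k$, where $k$ is a large integer. Divide the range of summation into $k$ windows $W=(t,t+\ell]$ with $\ell\sim\eps T$. In this proof, constants may depend on $u$ but not on $\eps$, and $n\to\infty$ with $\eps$ fixed. It suffices to show for each window that
\begin{equation}\label{window}
\sum_{x\in W}r(x)=\frac1{2Q}\sum_{x\in W}\rho(x)^2+O(\eps^\alpha\ell\lambda^2).
\end{equation}
We drop $t$ from the notation for $g$ and $h$. By (\ref{renewal}), $\lambda\sum_{j\le\ell}q_j\le C\eps^\alpha$ for large $n$. Hence (\ref{duhamel}) and (\ref{apriori}) give
\begin{equation}\label{hrho}
0\le h(x)-\rho(x)\le C\eps^\alpha\lambda,\qquad h(x)\le C\lambda\qquad(x\in W).
\end{equation}

Group the elements of $\cP_t$ into classes, two being in the same class if their lines meet in $W$. A class of size $j$ accounts for $j-1$ mergers in $W$, and
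$$
\binom j2-\binom j3\le j-1\le\binom j2 .
$$
Suppose that three elements lie in one class. They may then be labelled $y,y',y''$ in such a way that the lines of $y$ and $y'$ first meet at some $x\in W$, and the line of $y''$ first joins them at some $x'\in W$ with $x'\ge x$. The four segments involved use the outgoing edges of disjoint sets of sites. Given $\cP_t$, this event thus has probability at most $g_y(x)g_{y'}(x)q_{x'-x}g_{y''}(x')$. By (\ref{bkr}), the mean number of triples that lie in a common class is at most
$$
\sum_{x,x'\in W}h(x)^2q_{x'-x}h(x')\le C\eps^\alpha\ell\lambda^2 .
$$
Let $e(x)$ be the mean number of unordered pairs in $\cP_t$ whose lines first meet at $x$. We have shown that
\begin{equation}\label{re}
\sum_{x\in W}r(x)=\sum_{x\in W}e(x)+O(\eps^\alpha\ell\lambda^2).
\end{equation}

Two lines evolve as independent renewal processes until they first meet. For two independent processes, decompose the event that both visit $x$ according to their first common site. Summing over pairs gives
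$$
\tilde e(x):=\sum_{t<x'\le x}e(x')\,q_{x-x'}^2=\frac12\,\E\Big[\Big(\sum_{y\in\cP_t}g_y(x)\Big)^2-\sum_{y\in\cP_t}g_y(x)^2\Big].
$$
We bound the right side above by (\ref{bkr}), and below by Jensen's inequality and (\ref{gbound}):
$$
\frac{h(x)^2}2-\frac{C\,h(x)}{a(x-t)}\le\tilde e(x)\le\frac{h(x)^2}2 .
$$
Here $\sum_{x\in W}h(x)/a(x-t)\le C\lambda/\tail(\ell)=O(1)$, whereas $\ell\lambda^2\to\infty$. Furthermore $e\le\tilde e\le C\lambda^2$ on $W$, so that
$$
0\le Q\sum_{x\in W}e(x)-\sum_{x\in W}\tilde e(x)=\sum_{x\in W}e(x)\sum_{j>t+\ell-x}q_j^2=o(\ell\lambda^2).
$$
Therefore $\sum_We=(2Q)^{-1}\sum_Wh^2+o(\ell\lambda^2)$. Together with (\ref{hrho}) and (\ref{re}), this proves (\ref{window}). $\Box$

\medskip

Define the rescaled density $v_n(u)=\rho(\lceil uT\rceil)/\lambda$ for $u>0$.

\begin{lemma}\label{lemcompact}
For each $R>0$, the sequence $(v_n)$ is relatively compact in $L^1(0,R)$.
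\end{lemma}

\noindent{\bf Proof.} By Lemma \ref{lemmass}, for $0<\delta<1$,
$$
\limsup_{n\to\infty}\int_0^{\delta}v_n\le\limsup_{n\to\infty}\frac{U(\lceil\delta T\rceil)-n}{n}\le C\delta^{(1-\alpha)/2}.
$$
It is therefore enough to prove relative compactness in $L^1(\delta,R)$ for each $\delta$. Put $t=\lfloor\delta T\rfloor$. For $u>\delta$, (\ref{duhamel}) says that $v_n(u)=\int\psi_n(u-w)\,\chi_n(dw)$. Here $\psi_n(u)=n\,q_{\lceil uT\rceil}$, and the signed measure $\chi_n$ places mass $(s_t(z)-r(z))/b_n$ at $z/T$ for each $z>t$. The total variation of $\chi_n$ is at most $2F(t)/b_n$, which is bounded in $n$. By (\ref{srt}) away from the origin, and by (\ref{renewal}) near it, $\psi_n$ converges in $L^1(-\infty,R')$, for every finite $R'$, to $\pi^{-1}\sin(\pi\alpha)\,u^{\alpha-1}\one\{u>0\}$. The convolutions $\psi_n*\chi_n$ are thus bounded and equicontinuous under translation in $L^1(\delta,R)$. The Kolmogorov--Riesz criterion applies. $\Box$

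\medskip

The remaining ingredient is uniqueness. Letting $u\downarrow0$ in (\ref{riccati}) shows that $v^2$ is not integrable at the origin, so the usual iteration for Volterra equations is not available. We use instead a continuum form of the proof of Lemma \ref{lemmass}.

\begin{lemma}\label{lemunique}
Equation (\ref{riccati}) has at most one solution $(v,\kappa)$ in the class described in Proposition \ref{propriccati}.
\end{lemma}

\noindent{\bf Proof.} Write $\cJ\varphi(u)=\int_0^u(u-w)^{-\alpha}\varphi(w)\,dw$, and extend all functions by zero to $(-\infty,0]$. If such a function $\varphi$ is locally Lipschitz on $\R$, an integration by parts gives
$$
(\cJ\varphi)'(u)=\alpha\int_0^\infty\big(\varphi(u)-\varphi(u-w)\big)w^{-1-\alpha}\,dw .
$$
Applying this formula to $\varphi$ and to $|\varphi|$, we obtain Kato's inequality
\begin{equation}\label{kato}
(\cJ|\varphi|)'\le\sgn(\varphi)\,(\cJ\varphi)' .
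\end{equation}

Let $(v_1,\kappa_1)$ and $(v_2,\kappa_2)$ be solutions. Put $\varphi=v_1-v_2$ and $V=v_1+v_2\ge|\varphi|$. Then $\cJ\varphi$ is locally Lipschitz on $(0,\infty)$, with derivative $-V\varphi$. Let $\zeta_\eps$ be a standard smooth mollifier supported in $[0,\eps]$, and let $\varphi_\eps=\varphi*\zeta_\eps$. By (\ref{kato}), for $\eps<u<u'$,
$$
\cJ|\varphi_\eps|(u)-\cJ|\varphi_\eps|(u')\ge\int_u^{u'}\sgn(\varphi_\eps)\,\big((V\varphi)*\zeta_\eps\big).
$$
As $\eps\to0$, the integrand converges boundedly and almost everywhere on $[u,u']$ to $V|\varphi|$. Also $\cJ|\varphi_\eps|\to\cJ|\varphi|$ at each point of $(0,\infty)$, because $\varphi_\eps\to\varphi$ in $L^1_{\rm loc}(\R)$ and the $\varphi_\eps$ stay bounded near that point. So the function $G=\cJ|\varphi|\ge0$ satisfies
\begin{equation}\label{gmono}
G(u)-G(u')\ge\int_u^{u'}\varphi^2\qquad(0<u<u').
\end{equation}

In particular, $G$ is non-increasing. With $M(u)=\int_0^u|\varphi|$, it follows that
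\begin{equation}\label{gm}
u\,G(u)\le\int_0^uG\le C\,u^{1-\alpha}M(u).
\end{equation}
By the Cauchy--Schwarz inequality and (\ref{gmono}), $(M(2u)-M(u))^2\le uG(u)$. Hence
$$
\sqrt{M(2u)}\le\sqrt{M(u)}+Cu^{(1-\alpha)/2}.
$$
Since $M(0+)=0$, summing over dyadic scales gives $M(u)\le Cu^{1-\alpha}$. Now (\ref{gm}) gives $G(u)\le Cu^{1-2\alpha}$, which tends to zero as $u\downarrow0$. Being non-negative and non-increasing, $G$ vanishes identically. Thus $v_1=v_2$ almost everywhere, and so $\kappa_1=\kappa_2$. $\Box$

\medskip

\noindent{\bf Proof of Propositions \ref{propriccati} and \ref{propmean}.} Put $m=1-f(1-p)>0$. For $x\in(-n,0]$,
$$
\rho(x)=1-\E(1-p)^{|D_x\cap(-n,0]|}.
$$
This depends only on $x+n$, and tends to $m$ as $x+n\to\infty$. Therefore
\begin{equation}\label{atom}
\frac1n\sum_{x\le0}\rho(x)\to m .
\end{equation}

By Proposition \ref{propbounds} and Lemma \ref{lemcompact}, every subsequence has a further subsequence along which $\E K(\Xi)/b_n$ converges to some $k\in[0,\infty)$, and $v_n$ converges to some $v\ge0$ in $L^1(0,R)$ for every $R$. We work along such a subsequence. By (\ref{apriori}), $v$ may be taken to be bounded on $[\delta,\infty)$ for each $\delta>0$.

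We claim that, for every $u>0$,
\begin{equation}\label{fluxlimit}
\frac{F(\lfloor uT\rfloor)}{b_n}\to\Psi(u):=m\,u^{-\alpha}+\cJ v(u).
\end{equation}
To see this, use the first expression in (\ref{flux}), with $t=\lfloor uT\rfloor$. Since $n=o(T)$, the sites $y\le0$ contribute $mu^{-\alpha}$ in the limit, by (\ref{atom}). The other sites contribute
$$
\int_0^{t/T}v_n(w)\,\frac{\tail(t-\lceil wT\rceil)}{\lambda}\,dw .
$$
For small $\delta>0$, the second factor converges to $(u-w)^{-\alpha}$ uniformly on $(0,u-\delta]$. On the rest of the range, this factor has integral at most $C\delta^{1-\alpha}$ for large $n$, and $v_n\le C_{u/2}$. This proves (\ref{fluxlimit}).

The second expression in (\ref{flux}), together with Lemma \ref{lemrate} and (\ref{apriori}), gives
$$
\Psi(u)-\Psi(u')=\frac1{2Q}\int_u^{u'}v^2\qquad(0<u<u').
$$
In particular, $\Psi$ is non-increasing. Passing to the limit in (\ref{tailbound}), we find that
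\begin{equation}\label{psitail}
0\le\Psi(u)-k\le C\,u^{2\alpha-1}\,\Psi(u/2)^2 .
\end{equation}
Thus $\Psi(u)\to k$ as $u\to\infty$, and
\begin{equation}\label{limiteq}
m\,u^{-\alpha}+\cJ v(u)=k+\frac1{2Q}\int_u^\infty v^2\qquad(u>0).
\end{equation}
If $k$ were zero, (\ref{psitail}) would give $\Psi(u)\le\Psi(u/2)/2$ for all large $u$, and so $\Psi(u)=O(1/u)$. This contradicts $\Psi(u)\ge mu^{-\alpha}$. Hence $k>0$.

Finally, define $\gamma>0$ by $\gamma^{1-\alpha}=m/(2Q)$. Evaluate (\ref{limiteq}) at $\gamma u$ and multiply by $\gamma^{2\alpha-1}/(2Q)$. The result is (\ref{riccati}) for the pair
$$
\Big(u\mapsto\frac{\gamma^\alpha\,v(\gamma u)}{2Q},\ \ \frac{\gamma^{2\alpha-1}k}{2Q}\Big).
$$
So (\ref{riccati}) has a solution with $\kappa>0$. With Lemma \ref{lemunique}, this proves Proposition \ref{propriccati}. It also shows that
$$
k=2Q\,\gamma^{1-2\alpha}\kappa_\alpha=\kappa_\alpha(2Q)^{1-\beta}m^\beta .
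$$
This value does not depend on the subsequence, which proves Proposition \ref{propmean}. $\Box$

\section{Convergence to fractional Brownian motion}\label{secconv}

We continue to assume that $\mu\in\G_\alpha$ is locally regular, and we return to the original orientation of $\Z$. For a finite interval $I$ and $z\in[0,1)$, set
$$
\Phi_z(I)=\sum_{\cC}\big(1-z^{|\cC\cap I|}\big),
$$
where the sum runs over the components that meet $I$. Thus $\Phi_0=K$. Write $\kappa^*=\kappa_\alpha(2Q)^{1-\beta}$.

\begin{lemma}\label{lemas}
For fixed real $s<t$ and $z\in[0,1)$, almost surely,
$$
\frac{\Phi_z\big((sn,tn]\big)}{b_n}\to\kappa^*\,(t-s)^\beta\,\big(1-f(z)\big)^\beta .
$$
\end{lemma}

\noindent{\bf Proof.} Let $\Xi$ retain each point of $I$ independently with probability $1-z$. Then $\Phi_z(I)=\E(K(\Xi)\mid G_\mu)$. By stationarity, Proposition \ref{propmean} and the regular variation of $b_n$, the means converge to the stated limit. By Lemma \ref{lembkr},
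$$
\Var\Phi_z(I)\le\Var K(\Xi)\le\E\Phi_z(I).
$$
For $\eps>0$, let $n_j=\lfloor(1+\eps)^j\rfloor$, so that $\sum_j1/b_{n_j}<\infty$. By Chebyshev's inequality and the Borel--Cantelli lemma, the convergence holds almost surely along $(n_j)$, simultaneously for all rational endpoints and all rational $\eps$.

Now choose rationals $s_1<s<s_2<t_2<t<t_1$. If $\eps$ is small enough, then for all large $j$ and all $n\in[n_j,n_{j+1}]$,
$$
(s_2n_j,t_2n_j]\subseteq(sn,tn]\subseteq(s_1n_j,t_1n_j].
$$
Since $\Phi_z(I)$ is increasing in $I$, the lemma follows on letting $\eps\to0$ and then letting the rationals approach $s$ and $t$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thmcount}.} Fix $s<t$. Let $\nu^{(n)}_j$ be the proportion, among the components that meet $(sn,tn]$, of those that meet it in exactly $j$ points. By Lemma \ref{lemas} and $f(0)=0$, almost surely $K((sn,tn])/b_n\to\kappa^*(t-s)^\beta$ and, for all rational $z\in[0,1)$,
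$$
\sum_{j\geq 1}\nu_j^{(n)}z^j=1-\frac{\Phi_z((sn,tn])}{\Phi_0((sn,tn])}\to1-\big(1-f(z)\big)^\beta .
$$
By Lemma \ref{lemfinite}, the limit is a composition of two probability generating functions, and so is the generating function of a probability law $\nu$. The continuity theorem gives $\nu_j^{(n)}\to\nu_j$ for every $j$. Scheff\'e's lemma then gives $\sum_j|\nu_j^{(n)}-\nu_j|\to0$. The theorem is the case $s=0$, $t=1$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm}.} Since $f(-1)=1-2\theta$, the law $\nu$ gives the odd integers the mass
$$
\frac12\Big(1-\sum_j\nu_j(-1)^j\Big)=\frac{(2\theta)^\beta}2 .
$$
Note that $\kappa^*(2\theta)^\beta/2=\sigma^2$. The preceding proof therefore shows that, almost surely, for all rational $s<t$,
\begin{equation}\label{oddlimit}
\frac{\Ko\big((sn,tn]\big)}{b_n}\to\sigma^2(t-s)^\beta .
\end{equation}
By Lemma \ref{lembkr} and Proposition \ref{propbounds}, $K_n/b_n$ is bounded in $L^2$. We may thus take expectations in (\ref{oddlimit}), and (\ref{signs}) gives $\Var S_n\sim\sigma^2b_n$.

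Fix a forest for which (\ref{oddlimit}) holds. By (\ref{signs}) and polarization, the conditional covariances of $S_{\lfloor nt\rfloor}/(\sigma\sqrt{b_n})$ at rational times converge to those of $B^H$, where $2H=\beta$. A fixed linear combination of these variables is a weighted sum of the independent coins attached to the components, and every weight is $O(b_n^{-1/2})$. Lindeberg's theorem gives convergence of the conditional finite dimensional distributions at rational times.

It remains to prove conditional tightness on $[-R,R]$, for each $R\in\N$. For any finite interval $J$, the exponential bound in Lemma \ref{lembkr} gives
$$
\Pro\big(K(J)>2\,\E K(J)+6\log n\big)\le n^{-4}.
$$
There are $O(n^2)$ intervals in $(-Rn,Rn]$. So almost surely, for all large $n$ and every non-empty interval $J\subseteq(-Rn,Rn]$,
$$
K(J)\le C\,b_{|J|}+6\log n\le C_R\,b_n\,\big(|J|/n\big)^{\beta/2}.
$$
Here we used Proposition \ref{propbounds} and Potter's bounds. By (\ref{signs}) and Khintchine's inequality, it follows that for each $j\in\N$,
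$$
\E\bigg(\Big|\frac{S_{nt}-S_{ns}}{\sqrt{b_n}}\Big|^{2j}\ \bigg|\ G_\mu\bigg)\le C_{j,R}\,|t-s|^{j\beta/2}
$$
for all $s,t\in[-R,R]\cap n^{-1}\Z$. The bound extends to all $s,t\in[-R,R]$ by linear interpolation. Taking $j>2/\beta$, we obtain tightness from Kolmogorov's criterion. The unconditional statement follows by bounded convergence. $\Box$

\section{Sparse laws, and the rule that opposes the parent}\label{secother}

\noindent{\bf Proof of Theorem \ref{thmsparse}.} We first describe a family of examples. Let $1=n_1<n_2=2<n_3<\cdots$ be the distinct values of $\lfloor e^{\sqrt j}\rfloor$ for $j\ge0$. Then $n_{i+1}/n_i\to1$, and $O(\log^2t)$ of these values lie in $[1,t]$. For $\omega\in\Omega=\{0,1\}^{\N}$, form $\mu_\omega$ from the pure power law by moving all the mass of $[n_i,n_{i+1})$ to $n_i$ whenever $\omega_i=1$. We have $\mu_\omega(1)=1-2^{-\alpha}$, and $j^\alpha\tail_\omega(j)\to1$ uniformly in $\omega$. If $\omega$ is eventually $0$, then $\mu_\omega$ is locally regular. If $\omega$ is eventually $1$, then $\mu_\omega$ satisfies the hypothesis of part 1.

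\smallskip

{\em Part 1.} By Proposition \ref{propbounds}, we need only show that $\E K_n\le\gamma\,n^{o(1)}$, where now $\gamma=n\tail(n)^2$. We use the notation of Section \ref{secbounds}, with $p=1$. Let $B_j=((j-1)n,jn]$ for $j\in\Z$, so that $\Xi=B_0$.

We first bound the mean number of occupied sites of $B_j$ whose parent lies outside $B_j$. Let $b$ range over the values $\min\{2^i,n\}$ for $i\ge0$. For $0\le d<n$, we have $\tail(d)\le C\sum_b\tail(b)\one\{d<b\}$. Apply Lemma \ref{lemforce} to each interval $(jn-b,jn]$. Writing $\mathcal R_j$ for the sum of $r$ over $B_j\cup B_{j+1}\cup B_{j+2}$, we get
\begin{equation}\label{block}
\sum_{y\in B_j}\rho(y)\,\tail(jn-y)\le C\sum_b\tail(b)\Big(\sqrt{b\,\mathcal R_j}+a(b)\Big)\le C\Big(\sqrt{\gamma\,\mathcal R_j}+\gamma\Big).
\end{equation}
In the last step we used that $b\,\tail(b)^2$ is regularly varying of positive index.

Let $\Delta\subset\Z$ consist of $-2$, $-1$ and $0$, together with $\lfloor i/n\rfloor$ and $\lfloor i/n\rfloor+1$ for every $i\le n^{3/\alpha}$ in the support of $\mu$. Define
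$$
\Lambda_0=\{0\},\qquad\Lambda_{k+1}=\Lambda_k+\Delta,\qquad W_k=\bigcup_{j\in\Lambda_k}B_j .
$$
These sets increase with $k$. By hypothesis, $|\Lambda_k|\le|\Delta|^k=n^{o(1)}$ for fixed $k$. Let $\cE_k$ be the mean number of occupied sites of $W_k$ whose parent lies outside $W_k$. Then
\begin{equation}\label{exits}
\E K_n\le\cE_k\qquad\text{and}\qquad\sum_{x\notin W_k}r(x)\le\cE_k .
\end{equation}
The first inequality holds because every line from $B_0$ leaves the finite set $W_k$. For the second, the sum of $N_x$ over $x\in(-\infty,t]\setminus W_k$ is at most the number of occupied sites in this set plus the number of occupied sites of $W_k$ with parent outside $W_k$. Subtract the former number, take expectations, and let $t\to\infty$.

We now estimate $\cE_{k+2}$. An edge from $W_{k+1}$ to the complement of $W_{k+2}$ has length greater than $n^{3/\alpha}$, so the mean number of such edges is $o(1)$. If $j\in\Lambda_{k+2}\setminus\Lambda_{k+1}$, then none of $j$, $j+1$ and $j+2$ lies in $\Lambda_k$, and so $\mathcal R_j\le\cE_k$ by (\ref{exits}). Summing (\ref{block}) over these $j$ gives
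$$
\cE_{k+2}\le n^{o(1)}\big(\sqrt{\gamma\,\cE_k}+\gamma\big).
$$
Since $\cE_0\le n$ and $\gamma\to\infty$, induction gives $\cE_{2k}\le\gamma\,n^{2^{-k}+o(1)}$ for each fixed $k$. By (\ref{exits}), $\E K_n\le\gamma\,n^{o(1)}$, as required.

\smallskip

{\em Part 2.} Give $\Omega$ the product topology. The map $\omega\mapsto\mu_\omega$ is continuous in total variation. We claim that, for fixed $n$, $\E K_n$ is continuous in $\omega$. Each $F(t)$ is continuous in $\omega$, because it depends on only finitely many of the masses $\mu_\omega(j)$. The number of mergers at $x\geq1$ is at most the number of pairs in $(-n,0]$ whose lines first meet at $x$. Hence
$$
0\le F(t)-\E K_n\le\sum_{x>t}\ \sum_{-n<i<i'\le0}q_{x-i}\,q_{x-i'}\le n^2\sum_{j>t}q_j^2 ,
$$
and it suffices to show that the right side tends to zero uniformly in $\omega$ as $t\to\infty$.

Let $\phi_\omega(\xi)=\sum_j\mu_\omega(j)e^{ij\xi}$. We have
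$$
|1-\phi_\omega(\xi)|\ge\sum_j\mu_\omega(j)(1-\cos j\xi)\ge c|\xi|^\alpha\qquad(|\xi|\le\pi),
$$
with $c$ independent of $\omega$. To see this, keep the terms with $1\le j|\xi|\le3$ when $|\xi|$ is small, and the term $j=1$ otherwise. By Parseval's identity, $Q=(2\pi)^{-1}\int_{-\pi}^{\pi}|1-\phi_\omega|^{-2}$, and this is continuous in $\omega$ by dominated convergence. Each $q_j$ is also continuous in $\omega$. Dini's theorem gives the uniform convergence, and the claim follows.

For each $k\in\N$, the sets
$$
\big\{\omega:\ \E K_n>n^{\beta-1/k}\text{ for some }n\ge k\big\}
$$
and
$$
\big\{\omega:\ \E K_n<n^{1-2\alpha+1/k}\text{ for some }n\ge k\big\}
$$
are therefore open. The first contains every sequence that is eventually $0$, by Proposition \ref{propmean}. The second contains every sequence that is eventually $1$, by part 1. So all of these sets are dense, and by Baire's theorem some $\omega$ lies in all of them. By Proposition \ref{propbounds}, the law $\mu_\omega$ has the stated lower and upper limits.

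Suppose that, for this law, $S_{nt}/c_n$ converges in finite dimensional distributions to $B^H$ for some $H\in(0,1)$. By (\ref{signs}), Lemma \ref{lembkr} and Proposition \ref{propbounds},
$$
\E S_n^4\le3\,\E K_n^2\le C(\Var S_n)^2
$$
for large $n$. The Paley--Zygmund inequality and the tightness of $S_n/c_n$ then give $\Var S_n\le Cc_n^2$. So $S_n/c_n$ and $S_{2n}/c_n$ are bounded in $L^4$, and $\Var S_{2n}/\Var S_n\to2^{2H}$. It follows that $\log\Var S_n/\log n\to2H$ along the powers of two. The same holds along all integers, because $\Var S_n$ is comparable to the increasing sequence $\E K_n$. This contradicts $1-2\alpha<\beta$. $\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{propopp}.} We use the original orientation. The sequence $Y$ is stationary and centred. The lines from two finite sets of sites can be coupled with those of two independent forests until a line from one set meets a line from the other. Since $\Pro(A_0\cap A_x\ne\emptyset)\le\sum_jq_jq_{j+x}\to0$, the sequence $Y$ is mixing. In particular, its spectral measure $\varsigma$ has no atoms.

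The variable $k_z$ is independent of $\{Y_y:y<z\}$. Hence
$$
Z_z=Y_z+\sum_{j\ge1}\mu(j)\,Y_{z-j}
$$
is a stationary ergodic martingale difference sequence, bounded by $2$. Put $\tau^2=\E Z_0^2$ and $\phi(\xi)=\sum_j\mu(j)e^{ij\xi}$. Then $|1+\phi|^2\,d\varsigma=\tau^2\,d\xi/2\pi$ on $(-\pi,\pi]$. If $\phi(\xi)=-1$, then $e^{ij\xi}=-1$ for all $j$ in the support of $\mu$, so $1+\phi$ has finitely many zeros there. It follows that $d\varsigma=\tau^2|1+\phi|^{-2}d\xi/2\pi$. Thus $\tau>0$, the function $(1+\phi)^{-1}$ is square integrable, and $Y$ is the convolution of $Z$ with the Fourier coefficients of this function.

The sequence $Y-Z/2$ has spectral density proportional to $|(1+\phi)^{-1}-1/2|^2$. This is integrable and tends to zero at $\xi=0$. By Fej\'er's theorem,
$$
\E\Big(\sum_{z=1}^n\big(Y_z-Z_z/2\big)\Big)^2=o(n).
$$
The martingale central limit theorem now gives convergence of the finite dimensional distributions to those of $\tau/2$ times Brownian motion. Finally, $\sum_{z=1}^nY_z$ is a linear combination of the bounded martingale differences $Z_z$, and the squares of its coefficients sum to $O(n)$. By Burkholder's inequality its fourth moment is $O(n^2)$, which gives tightness. $\Box$

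\section{Open problems}\label{secopen}

\begin{itemize}
\item We have characterized $\kappa_\alpha$ through (\ref{riccati}), but we do not have a closed form for it. Is there one?
\item Condition (\ref{doney}) cannot be omitted from Theorem \ref{thm}, but we do not claim that it is necessary. Which laws in $\G_\alpha$ satisfy the conclusion of that theorem?
\item For sparse laws we have found only the exponent of the variance. Is every $H$ between $1/2-\alpha$ and $(1-2\alpha)/(2-2\alpha)$ the Hurst parameter of the scaling limit of the alternating walk for some $\mu\in\G_\alpha$?
\item Lemma \ref{lembkr} bounds the fluctuations of $K_n$ by the order of $\sqrt{b_n}$. Are they Gaussian, as they are in Karlin's scheme \cite{karlin,dw1}? If so, one would expect their covariance to be described by the linearization of (\ref{riccati}).
\end{itemize}

\begin{thebibliography}{99}

\bibitem{bf} J. van den Berg and U. Fiebig. On a combinatorial conjecture concerning disjoint occurrences of events. {\em Ann. Probab.} 15 (1987).

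\bibitem{bk1} J. van den Berg and H. Kesten. Asymptotic density in a coalescing random walk model. {\em Ann. Probab.} 28 (2000), 303--352.

\bibitem{bk2} J. van den Berg and H. Kesten. Randomly coalescing random walk in dimension $\ge3$. In {\em In and Out of Equilibrium}, Progr. Probab. 51, Birkh\"auser, 2002.

\bibitem{bdw} H. Bierm\'e, O. Durieu and Y. Wang. Invariance principles for operator-scaling Gaussian random fields. {\em Ann. Appl. Probab.} 27 (2017).

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels. {\em Regular Variation}. Cambridge University Press, 1987.

\bibitem{bgks} J. Blath, A. Gonz\'alez Casanova, N. Kurt and D. Span\`o. The ancestral process of long-range seed bank models. {\em J. Appl. Probab.} 50 (2013).

\bibitem{bg} M. Bramson and D. Griffeath. Asymptotics for interacting particle systems on $\Z^d$. {\em Z. Wahrsch. Verw. Gebiete} 53 (1980).

\bibitem{bv} H. Brezis and L. V\'eron. Removable singularities for some nonlinear elliptic equations. {\em Arch. Rational Mech. Anal.} 75 (1980).

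\bibitem{bdlo} N. Broutin, L. Devroye, G. Lugosi and R. I. Oliveira. Subtractive random forests. arXiv:2210.10544.

\bibitem{cd} F. Caravenna and R. Doney. Local large deviations and the strong renewal theorem. {\em Electron. J. Probab.} 24 (2019). arXiv:1612.07635.

\bibitem{doney} R. A. Doney. One-sided local large deviation and renewal theorems in the case of infinite mean. {\em Probab. Theory Related Fields} 107 (1997).

\bibitem{drogin} R. Drogin. Long range voter models and dynamical fractional Brownian motion. arXiv:2311.03662.

\bibitem{dw1} O. Durieu and Y. Wang. From infinite urn schemes to decompositions of self-similar Gaussian processes. {\em Electron. J. Probab.} 21 (2016), no. 43.

\bibitem{dw2} O. Durieu and Y. Wang. From random partitions to fractional Brownian sheets. {\em Bernoulli} 25 (2019). arXiv:1709.00934.

\bibitem{er} O. El Euch and M. Rosenbaum. The characteristic function of rough Heston models. {\em Math. Finance} 29 (2019).

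\bibitem{ghp} A. Gnedin, B. Hansen and J. Pitman. Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. {\em Probab. Surv.} 4 (2007).

\bibitem{hs} A. Hammond and S. Sheffield. Power law P\'olya's urn and fractional Brownian motion. {\em Probab. Theory Related Fields} 157 (2013), 691--719. arXiv:0903.1284.

\bibitem{iw} J. L. Igelbrink and A. Wakolbinger. Asymptotic Gaussianity via coalescence probabilities in the Hammond--Sheffield urn. arXiv:2201.06576.

\bibitem{karlin} S. Karlin. Central limit theorems for certain infinite urn schemes. {\em J. Math. Mech.} 17 (1967).

\bibitem{reimer} D. Reimer. Proof of the van den Berg--Kesten conjecture. {\em Combin. Probab. Comput.} 9 (2000).

\end{thebibliography}

\end{document}
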